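\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{Id}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ppm}{\texttt{PPMGM}}

\begin{document}

\title{Seeded graph matching for the correlated Gaussian Wigner model:\\ one projected power step suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seeded graph matching asks for the hidden correspondence between the vertices of two correlated graphs, given a partly correct guess called the seed. For the correlated Gaussian Wigner model, Araya, Braun and Tyagi showed that $\mathcal{O}(\log n)$ iterations of the projected power method recover the correspondence from every seed with a small enough fraction of errors, even if the seed depends on the data. We give a short, self-contained proof of this theorem, which shows that the first iteration is already exact. The proof uses Cauchy--Schwarz, the moment generating function of a squared Gaussian, and union bounds. It needs neither decoupling nor an induction over the iterations. At correlation $\rho$, it also raises the tolerated fraction of errors from order $\rho^2$ to order $\rho/\log(e/\rho)$. The exact and partial recovery theorems of the same authors for a fixed seed follow in a few lines each, with better constants.
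\end{abstract}

\section{Introduction}

Given two weighted graphs on $n$ vertices, the \emph{graph matching problem} asks for the bijection between their vertex sets under which the edge weights agree best. In its statistical form, one graph is a noisy, relabelled copy of the other, and the relabelling is to be recovered. In the \emph{seeded} problem we also receive a permutation that is correct on some unknown set of vertices.

A natural way to improve a seed is the \emph{projected power method} (PPM): multiply the seed on both sides by the two adjacency matrices, round the product to a permutation, and repeat. \citet{ABT} analysed this method in the correlated Gaussian Wigner (CGW) model. Their main result, Theorem~3,\footnote{Results of \citet{ABT} are numbered as in the arXiv version.} holds simultaneously for all seeds near the truth. This uniformity matters because a seed produced by another algorithm depends on the graphs. Their proof shows that each iteration halves the number of errors. It does so by counting exceptional rows of the adjacency matrices with a decoupling argument adapted from \citet{MRT}.

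We show that no row has to be treated as exceptional. At correlation $\rho$, it is enough that every row has squared norm below $\rho/8$ on every small set of coordinates. A plain union bound gives this, and one iteration then corrects all errors.

\paragraph{Contributions.}
\begin{itemize}
\item We prove (Theorem~\ref{thm:unif}) that one iteration of PPM is exact, uniformly over all seeds whose fraction of errors is at most $\rho/(2000\log(e/\rho))$. This contains the main theorem of \citet{ABT}, including its explicit constant (Corollary~\ref{cor:ABT}).
\item We obtain their two results for a fixed seed (Theorems~\ref{thm:exact} and~\ref{thm:partial}) from a single tail bound, which treats diagonal and off-diagonal entries, with or without noise, in the same way.
\end{itemize}
Every lemma that we use is proved below.

\subsection{Notation}
Let $[n]=\{1,\dots,n\}$, and let $\calP_n$ be the set of $n\times n$ permutation matrices. A matrix $X\in\calP_n$ corresponds to the permutation $x$ with $X_{k,x(k)}=1$, and $S_X$ is the set of fixed points of $x$. We write $\id$ for the identity matrix and $\delta_{ij}$ for its entries. For a matrix $M$, its $i$-th row is $M_{i:}$, its operator and Frobenius norms are $\|M\|_{\rm op}$ and $\|M\|_F$, and
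\[
\|M\|_{\max}=\max_{i,j}|M_{ij}|,\qquad \|M_{i:}\|_W^2=\sum_{k\in W}M_{ik}^2\quad\text{for }W\subseteq[n].
\]
Logarithms are natural.

\subsection{Mathematical description and statistical model}
For symmetric adjacency matrices $A,B$, graph matching is the problem of maximizing $\langle A,XBX^\top\rangle_F$ over $X\in\calP_n$. The gradient of this objective is $2AXB$.

\paragraph{The CGW model.} Let $A$ and $Z$ be independent symmetric matrices whose entries on and above the diagonal are independent centred Gaussians, with variance $1/n$ off the diagonal and $2/n$ on it. For a noise level $\sigma\in[0,1)$, put
\[
\rho=\sqrt{1-\sigma^2},\qquad B=\rho A+\sigma Z .
\]
Then $B$ has the same law as $A$. Relabelling the vertices of $B$, and the seed with them, only permutes the columns of $AXB$. We therefore take the true matching to be the identity, as \citet{ABT} do.

They keep the diagonals of $A,B$ in their Theorems~1 and~2 and set them to zero in their Theorem~3. \emph{All results below hold for both versions}, and $(A,B)$ denotes either one. Apart from symmetry, we use two properties.
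\begin{itemize}
\item[(G1)] The entries of $A$ and $B$ are centred and jointly Gaussian. Within any one row of $A$ or of $B$, the entries are independent and have variance at most $2/n$.
\item[(G2)] We have $\expec[A_{ik}B_{lj}]=\frac{\rho}{n}(\delta_{il}\delta_{kj}+\delta_{ij}\delta_{kl})$, except that in the zero-diagonal version this is replaced by $0$ when $k=i$.
\end{itemize}

\subsection{Related work}

\paragraph{Projected power method.} \citet{OV} proposed PPM for graph matching. The greedy rounding used here comes from \citet{LS}; see also \citet{YXL}. The closest work is \citet{ABT}, and we know of no other proof of their uniform theorem. We keep three of their ideas: the criterion for greedy rounding (their Lemmas~1 and~2), the treatment of entries of $AXB$ as Gaussian quadratic forms, and the comparison of $AXB$ with $AB$ by Cauchy--Schwarz (in the proof of their Lemma~10). Remark~\ref{rem:why} explains where the two proofs part. A uniform contraction bound for PPM in a different problem, permutation synchronization, is given by \citet{HL}.

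\paragraph{Data-dependent seeds.} For $0/1$ weights, $m$ errors in the seed change each entry of $AXB$ by at most $m$. This is the familiar reason why a nearly correct matching of dense graphs can be repaired however it was found; see \citet[Appendix~B]{DMWX} and \citet[Section~3.7]{BCLSS}. Our argument carries this principle over to unbounded weights, using the standard union bound for the largest coordinates of a Gaussian vector. For correlated Erd\H{o}s--R\'enyi graphs, \citet{MRT} refine a seed over logarithmically many rounds, and \citet{FSL} give a two-step guarantee for a Frank--Wolfe method. In the Gaussian model at constant correlation, \citet{Li} passes from almost exact to exact recovery by a local correction rule different from PPM.

\paragraph{Seedless algorithms.} \citet{DL} recover the matching in the Gaussian model in polynomial time at any constant correlation. We do not consider how a seed is found.

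\section{Algorithm}

The \emph{greedy rounding} $\tau(C)\in\calP_n$ of a matrix $C\in\R^{n\times n}$ is defined as follows. Select a largest remaining entry of $C$ and delete its row and column. Repeat until nothing remains. The matrix $\tau(C)$ has ones at the $n$ selected positions. Ties may be broken in any way.

Given $A$, $B$, a seed $X^{(0)}\in\calP_n$ and a number $N$ of iterations, the algorithm \ppm{} computes
\[
X^{(k+1)}=\tau\big(AX^{(k)}B\big),\qquad k=0,\dots,N-1,
\]
and returns $X^{(N)}$.

\section{Main results}

All three theorems use the following property of the rounding, proved in Appendix~\ref{app:greedy}.

\begin{lemma}\label{lem:greedy}
If $C_{ii}$ is strictly larger than every other entry in row $i$ and in column $i$, then $\tau(C)_{ii}=1$. In particular, if $\|C-a\id\|_{\max}<a/2$ for some $a>0$, then $\tau(C)=\id$.
\end{lemma}

\subsection{Exact recovery in one iteration}

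\begin{theorem}\label{thm:exact}
Fix $X\in\calP_n$ with $|S_X|=sn\ge10$. With probability at least $1-2n^2e^{-\rho^2s^2n/200}$, every diagonal entry of $AXB$ exceeds every off-diagonal entry, and $\tau(AXB)=\id$.
\end{theorem}

\begin{remark}\label{rem:theta}
Theorem~1 of \citet{ABT} assumes $\|X-\id\|_F\le\theta\sqrt n$ with $\theta^2\le2(1-10/n)$. Since $\|X-\id\|_F^2=2n(1-s)$, this gives $s\ge1-\theta^2/2\ge10/n$. Their bound on the failure probability is $5n^2e^{-c(\sigma)(1-\theta^2/2)^2n}$, where $c(\sigma)=\rho^2/(384(1+2\sigma\rho))$. As $c(\sigma)<\rho^2/200$, Theorem~\ref{thm:exact} implies theirs.
\end{remark}

\subsection{Partial recovery in one iteration}

\begin{theorem}\label{thm:partial}
Fix $X\in\calP_n$ with $|S_X|=sn\ge10$, and let $r\in[n]$. With probability at least $1-4rne^{-\rho^2s^2n/200}$, the permutation $\tau(AXB)$ has at least $r$ fixed points.
\end{theorem}

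Theorem~2 of \citet{ABT} has the prefactor $16rn$ and the exponent of Remark~\ref{rem:theta}, and asks for more than $r$ fixed points. For $r<n$ it follows by applying Theorem~\ref{thm:partial} to $r+1\le2r$. For $r=n$ their inequality has to be read as non-strict, and it then follows directly.

\subsection{Exact recovery uniformly in the seed}

We now allow the seed to be chosen after seeing the graphs.

\begin{theorem}\label{thm:unif}
Let $\kappa=\rho/(2000\log(e/\rho))$. With probability at least $1-3n^2e^{-\rho^2n/800}$, every $X\in\calP_n$ with $|S_X|\ge(1-\kappa)n$ satisfies
\begin{equation}\label{eq:main}
\|AXB-\rho\id\|_{\max}<\rho/2 .
\end{equation}
On this event, \ppm{} started at any such $X$ returns $X^{(N)}=\id$ for every $N\ge1$.
\end{theorem}

\begin{corollary}\label{cor:ABT}
Let $\kappa_0=(9/410)^2(1-\sigma^2)$ and suppose that $n\ge(2/\kappa_0)\log n$. With probability at least $1-3n^{-3}$, we have $X^{(N)}=\id$ for every $N\ge1$ and every seed with $|S_{X^{(0)}}|\ge(1-\kappa_0)n$.
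\end{corollary}

\begin{proof}
Since $\log(e/\rho)\le1/\rho$, we have $\kappa\ge\rho^2/2000>\kappa_0$. The assumption on $n$ gives $\rho^2n\ge4000\log n$, so $3n^2e^{-\rho^2n/800}\le3n^{-3}$.
\end{proof}

Theorem~3 of \citet{ABT} asserts this conclusion for the zero-diagonal version and $N=2\log n$, with probability at least $1-e^{-c\kappa_0n}-3n^{-2}$, whenever $n\ge(C'/\kappa_0)\log n$, for some constants $C',c>0$. Corollary~\ref{cor:ABT} proves it with $C'=2$ and any $c$.

\section{Proofs}

The only distributional fact behind our tail bounds is that a standard Gaussian $g$ satisfies
\begin{equation}\label{eq:mgf}
\expec\, e^{yg^2}=(1-2y)^{-1/2},\qquad y<1/2 .
\end{equation}
It yields the following standard inequality, a variant of the bound of \citet{LM}. The proof is in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:inner}
Let $u,v\in\R^n$ be centred and jointly Gaussian, each with covariance matrix at most $\frac2n\id$. Then, for $0\le t\le2$,
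\[
\prob\big(|\langle u,v\rangle-\expec\langle u,v\rangle|\ge t\big)\le2e^{-nt^2/32}.
\]
\end{lemma}

The lemma places no condition on the dependence between $u$ and $v$. It therefore applies to every entry of $AXB$, with no case distinctions.

\begin{proposition}\label{prop:entry}
Fix $X\in\calP_n$ with $|S_X|=sn$. For all $i,j\in[n]$ and $0\le t\le2$,
\[
\prob\big(|(AXB)_{ij}-\rho s\,\delta_{ij}|\ge t+\rho/n\big)\le2e^{-nt^2/32}.
\]
\end{proposition}

\begin{proof}
We have $(AXB)_{ij}=\sum_kA_{ik}B_{x(k)j}$, the inner product of a row of $A$ with a permuted row of $B$. Lemma~\ref{lem:inner} applies by (G1). Summing (G2) over $k$, with $l=x(k)$, gives
\[
\expec(AXB)_{ij}=\rho s\,\delta_{ij}+\frac\rho nX_{ji}.
\]
In the zero-diagonal version we subtract the term $k=i$, which equals $\frac{2\rho}{n}\delta_{ij}X_{ii}$. In both versions the mean is within $\rho/n$ of $\rho s\,\delta_{ij}$.
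\end{proof}

\subsection{Proofs of Theorems \ref{thm:exact} and \ref{thm:partial}}

Call $(i,j)$ \emph{bad} if $|(AXB)_{ij}-\rho s\,\delta_{ij}|\ge\rho s/2$. Since $\rho/n\le\rho s/10$, Proposition~\ref{prop:entry} with $t=2\rho s/5$ shows that each pair is bad with probability at most $2e^{-\rho^2s^2n/200}$. Among the pairs that are not bad, the diagonal entries are above $\rho s/2$ and the off-diagonal entries are below it.

Theorem~\ref{thm:exact} now follows from Lemma~\ref{lem:greedy} and a union bound over all $n^2$ pairs. For Theorem~\ref{thm:partial}, take the union bound over the at most $2rn$ pairs with $\min(i,j)\le r$. If none of them is bad, Lemma~\ref{lem:greedy} shows that $1,\dots,r$ are fixed points of $\tau(AXB)$. \qed

\subsection{Proof of Theorem \ref{thm:unif}}

We may assume $n\ge20$, since otherwise $3n^2e^{-\rho^2n/800}>1$. Consider two events, neither of which involves a seed:
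\begin{align*}
\calE_1&=\big\{\|AB-\rho\id\|_{\max}<\rho/4\big\},\\
\calE_2&=\big\{\|A_{i:}\|_W^2<\rho/8\text{ and }\|B_{i:}\|_W^2<\rho/8\text{ for all }i\text{ and all }W\subseteq[n]\text{ with }|W|\le\kappa n\big\}.
\end{align*}

\paragraph{Step 1: the two events handle every seed.} Let $|S_X|\ge(1-\kappa)n$ and $W=[n]\setminus S_X$. Then
\[
(AXB-AB)_{ij}=\sum_{k\in W}A_{ik}B_{j\,x(k)}-\sum_{k\in W}A_{ik}B_{jk}.
\]
Since $x$ permutes $W$, Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
|(AXB-AB)_{ij}|\le2\,\|A_{i:}\|_W\,\|B_{j:}\|_W .
\end{equation}
On $\calE_2$ the right side is below $\rho/4$. Hence \eqref{eq:main} holds on $\calE_1\cap\calE_2$, and $\tau(AXB)=\id$ by Lemma~\ref{lem:greedy}. This applies also to $X=\id$, so all later iterates equal $\id$.

\paragraph{Step 2: the event $\calE_1$.} Apply Proposition~\ref{prop:entry} with $X=\id$ and $t=\rho/5$. As $\rho/5+\rho/n\le\rho/4$, a union bound over the entries gives
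\[
\prob(\calE_1^c)\le2n^2e^{-\rho^2n/800}.
\]

\paragraph{Step 3: the event $\calE_2$.} By (G1) and \eqref{eq:mgf}, we have $\expec\,e^{nA_{ik}^2/8}\le\expec\,e^{g^2/4}=\sqrt2$. The entries of a row are independent, so for fixed $i$ and $W$ Markov's inequality gives
\[
\prob\big(\|A_{i:}\|_W^2\ge\rho/8\big)\le2^{|W|/2}e^{-\rho n/64}.
\]
The same holds for $B$. The number of sets with $|W|\le\kappa n$ is at most $\kappa^{-\kappa n}(1+\kappa)^n\le(e/\kappa)^{\kappa n}$. Since $\sqrt2\,e<4$,
\[
\prob(\calE_2^c)\le2n\,(4/\kappa)^{\kappa n}e^{-\rho n/64}.
\]
Put $L=\log(e/\rho)\ge1$. Then $\log(4/\kappa)=\log8000+\log L+(L-1)\le9+2(L-1)\le9L$. Thus $\kappa\log(4/\kappa)\le9\rho/2000<\rho/128$, and $\prob(\calE_2^c)\le2ne^{-\rho n/128}$.

\paragraph{Conclusion.} The two failure probabilities sum to at most $3n^2e^{-\rho^2n/800}$. \qed

\begin{remark}[Why decoupling is not needed]\label{rem:why}
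\citet{ABT} also use \eqref{eq:cs}. They require $\|A_{i:}\|_W^2<8\kappa_0$, which is the typical order of this quantity, and obtain it only for most rows. For $i\ne j$ they then bound the second factor in \eqref{eq:cs} by the norm of the whole row. The remaining rows have to be counted, and the dependence between rows is handled by decoupling (their Lemmas~8 and~9). The errors left in those rows are removed by iterating (their Lemma~10).

If \emph{both} factors are kept restricted to $W$, the much larger threshold $\rho/8$ is enough. A row exceeds it so rarely that one can take a union bound over all rows and all sets. Each event in that union involves a single row, so the dependence between rows plays no part.
\end{remark}

\section{Concluding remarks}

Near the true matching, the matrix $AXB$ is entrywise close to $\rho\id$ for all seeds at once. The uniform recovery theorem of \citet{ABT} follows from this fact, and holds after one iteration. By \eqref{eq:main}, the result is unchanged if greedy rounding is replaced by exact linear assignment, or by taking the largest entry of each row.

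We have not optimized the constants, and we do not claim that the radius $\kappa$ is best possible. Further iterations can still help outside this radius, as the experiments of \citet{ABT} with seeds of small overlap show. Our argument gives no uniform guarantee in that regime.

\appendix

\section{Proof of Lemma \ref{lem:greedy}}\label{app:greedy}

Consider the first selected entry that lies in row $i$ or column $i$. The entry $C_{ii}$ is still available at that moment, so the selected entry is at least $C_{ii}$. By hypothesis it must be the one at position $(i,i)$.

If $\|C-a\id\|_{\max}<a/2$, then all diagonal entries are above $a/2$ and all other entries are below it. The first claim then applies to every $i$. \qed

\section{Proof of Lemma \ref{lem:inner}}\label{app:conc}

Write $u=Uz$ and $v=Vz$, where $z$ is a standard Gaussian vector in $\R^{2n}$ and $U,V\in\R^{n\times2n}$ have operator norm at most $\sqrt{2/n}$. Then $\langle u,v\rangle=z^\top Mz$ with $M=\frac12(U^\top V+V^\top U)$. The matrix $U^\top V$ has rank at most $n$ and operator norm at most $2/n$. Hence the eigenvalues $\mu_k$ of $M$ satisfy
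\[
|\mu_k|\le\|U^\top V\|_{\rm op}\le2/n,\qquad \sum_k\mu_k^2\le\|U^\top V\|_F^2\le4/n .
\]
Diagonalizing $M$ gives $Y:=\langle u,v\rangle-\expec\langle u,v\rangle=\sum_k\mu_k(g_k^2-1)$, with independent standard Gaussians $g_k$. For $|y|\le1/4$, \eqref{eq:mgf} gives
\[
\log\expec\,e^{y(g^2-1)}=\sum_{p\ge2}\frac{(2y)^p}{2p}\le\frac{y^2}{1-2|y|}\le2y^2 .
\]
Therefore $\expec\,e^{\pm\lambda Y}\le e^{8\lambda^2/n}$ for $0\le\lambda\le n/8$. Markov's inequality with $\lambda=nt/16$ gives $\prob(\pm Y\ge t)\le e^{-nt^2/32}$ for each sign. \qed

\end{document}
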